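# A Sturm-type argument for length-extremals in the free step-two Carnot group of rank four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montanari and Morbidelli proved that every strictly normal extremal of the free step-two Carnot group of rank four meets the Rizzi–Serres set infinitely often. We give a short proof by one exact sign computation, without asymptotic expansions or any distinction between rational and irrational frequency ratios. The proof also places the meeting times in explicit intervals, bounds the cut time, and settles their conjecture on the rank of the vertical component. We then derive their criterion for conjugate points from one product of block matrices.

## 1. Introduction

### Setting

Let $\mathbb F_4=\mathbb R^4\times\mathfrak{so}(4)$ and write $a\wedge b=ab^T-ba^T$. A control $u$ defines a horizontal curve $\gamma=(x,t)$ of speed $|u|$ by
$$\dot x=u,\qquad \dot t=\tfrac12\,x\wedge u,\qquad \gamma(0)=(0,0).$$
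The *extremal* with covector $(\xi,\tau)\in\mathbb R^4\times\mathfrak{so}(4)$ has control $u(s)=e^{-s\tau}\xi$. One sets $\exp(\xi,\tau)=\gamma(1)$, so that $\gamma(s)=\exp(s\xi,s\tau)$. The point $\gamma(s)$ is *conjugate* if the differential of $\exp$ at $(s\xi,s\tau)$ is singular. The *cut time* $t_{\rm cut}(\gamma)$ is the supremum of the $s$ for which $\gamma|_{[0,s]}$ minimizes length.

As in [MM], an extremal is *strictly normal* if
$$u(s)=\sum_{k=1}^2\big(a_k\cos 2\varphi_ks+b_k\sin 2\varphi_ks\big),\qquad \varphi_1>\varphi_2\ge0,$$
where $a_1,b_1,a_2,b_2$ are pairwise orthogonal and $|a_k|=|b_k|=r_k>0$. It is *generic* if also $\varphi_2>0$. Its covector is
$$\xi=a_1+a_2,\qquad \tau=\sum_k 2\varphi_kr_k^{-2}\,a_k\wedge b_k. \tag{1}$$

The group $O(4)$ acts by $R\cdot(x,t)=(Rx,RtR^T)$, and $\exp$ commutes with this action. The *Rizzi–Serres set* $C_4$ consists of the points $(x,t)$ fixed by some $R\in O(4)$, $R\neq I$, that is the identity on $\ker t$.

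### Previous results

Rizzi and Serres [RS] proved that $C_4$ is contained in the cut locus of the origin, and asked whether the two sets are equal. In rank three the analogous equality was already known [My, MM17]. Kishimoto [K] showed that non-rectilinear extremals in step two have finite cut time.

In rank four, Montanari and Morbidelli [MM] proved a formula for extremals (their Theorem 1.1) and a criterion for conjugate points (Theorems 1.2 and 1.3). Their work culminates in the following result.

> **[MM, Theorem 1.4].** For every strictly normal extremal $\gamma$ there are times $s_j\to\infty$ with $\gamma(s_j)\in C_4$.

Theirs is the only proof I know. It starts from the six-term formula for $t(s)$ in [MA], simplifies it by trigonometric identities, and shows by estimates that $t(s)$ has rank four for large $s$. Rational ratios $\varphi_1/\varphi_2$ are handled by periodicity. For irrational ratios, a scalar function is expanded at infinity, with a further term needed when $r_1^2/\varphi_1=r_2^2/\varphi_2$. Its sign changes then come from the density of irrational rotations. The case $\varphi_2=0$ is quoted from the rank-three theory.

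### What is new

Put
$$w_k(s)=r_k\frac{\sin\varphi_ks}{\varphi_k},\qquad w=(w_1,w_2)^T,$$
with $w_2(s)=r_2s$ if $\varphi_2=0$. We prove the following sharper statement.

**Theorem A.** *Let $\gamma$ be a strictly normal extremal, and let $0<s_-<s_+$ be consecutive zeros of $w_1w_2$. Then $\gamma(s)\in C_4$ for some $s\in[s_-,s_+]$. In particular, there are times $s_j\to\infty$ with $\gamma(s_j)\in C_4$.*

The proof occupies Sections 2 and 3 and uses no outside result. There are two new observations. First, $t(s)$ is given by the Gram matrix of $w_1,w_2$. Second, at each zero of $w_1w_2$, the function that detects $C_4$ has the sign of $(w_1w_2)'$. The moving frame and the plan of looking for sign changes come from [MM]. The final step is the one in Sturm's comparison theorem.

The argument has two new by-products.

* On a generic extremal, $t(s)$ has rank four for **every** $s>0$. This is Conjecture 2.13 of [MM] (Corollary 2).
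* Every strictly normal extremal satisfies $t_{\rm cut}\le\min\{2\pi/\varphi_1,\pi/\varphi_2\}$ (Corollary 4). For generic extremals, [MM] gives an explicit bound only when $\varphi_1/\varphi_2=m/n$ is rational, namely $n\pi/\varphi_2$.

Section 4 gives short proofs of Theorems 1.1–1.3 of [MM], so all four of its main theorems are recovered. We do not address whether $C_4$ is the whole cut locus.

## 2. The endpoint as a Gram matrix

Fix a strictly normal extremal and $s>0$. Define
$$e_k=\frac{a_k\sin\varphi_ks-b_k\cos\varphi_ks}{r_k},\qquad f_k=\frac{a_k\cos\varphi_ks+b_k\sin\varphi_ks}{r_k}, \tag{2}$$
$$G=\int_0^s w(h)\,w(h)^T\,dh,\qquad \Phi=\operatorname{diag}(\varphi_1,\varphi_2),\qquad M=\tfrac12\Phi G.$$

**Lemma 1.** *In the orthonormal basis $(e_1,e_2,f_1,f_2)$,*
$$x(s)=\begin{pmatrix}0\\ w(s)\end{pmatrix},\qquad t(s)=\begin{pmatrix}0&M\\-M^T&0\end{pmatrix}. \tag{3}$$

*Proof.* Measure time from the midpoint: write $\sigma=(s+h)/2$ with $-s\le h\le s$. The addition formulas give
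$$u(\sigma)=\sum_k r_k\,(f_k\cos\varphi_kh-e_k\sin\varphi_kh)=F'(h)-E'(h),$$
where
$$F(h)=\sum_k w_k(h)f_k,\qquad E(h)=\sum_k\Big(\int_{-s}^h\varphi_kw_k\Big)e_k.$$
The function $F$ is odd, while $E$ is even and vanishes at $\pm s$. Integrating gives $x(\sigma)=\frac12\big(F(s)+F(h)-E(h)\big)$. Hence $x(s)=F(s)$ and
$$t(s)=\frac18\int_{-s}^s\big(F(s)+F-E\big)\wedge(F'-E')\,dh.$$
The constant $F(s)$ contributes a multiple of $F(s)\wedge F(s)=0$. The terms $F\wedge F'$ and $E\wedge E'$ are odd. The remaining terms, $E'\wedge F$ and $-E\wedge F'$, are even, and integration by parts shows that they have the same integral. Therefore
$$t(s)=\frac12\int_0^sE'\wedge F\,dh=\frac12\sum_{j,k}\varphi_jG_{jk}\,e_j\wedge f_k.\qquad\square$$

We need two facts about $G$, both consequences of $w_k''=-\varphi_k^2w_k$. Since $\varphi_1^2\ne\varphi_2^2$, the functions $w_1,w_2$ are linearly independent on $[0,s]$, so $G$ is positive definite. Also
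$$(\varphi_1^2-\varphi_2^2)\,G_{12}=w_1w_2'-w_1'w_2, \tag{4}$$
because the two sides vanish at $s=0$ and have the same derivative.

**Corollary 2.** *On a generic extremal, $M$ and $t(s)$ are invertible for all $s>0$.*

*Proof.* We have $\det M=\frac14\varphi_1\varphi_2\det G>0$. $\square$

## 3. Proof of Theorem A

Let $N=M^TM=\frac14G\Phi^2G$.

**Lemma 3.** *If $N(s)$ has an eigenvector $z\perp w(s)$ with eigenvalue $\lambda>0$, then $\gamma(s)\in C_4$.*

*Proof.* Work in the basis of Lemma 1 and put $y=(0,z)$. Then $ty=(Mz,0)$ and $t^2y=-\lambda y$. So $\Pi=\operatorname{span}\{y,ty\}$ is a plane orthogonal to $x$, and $t\Pi=\Pi$. Since $t$ is skew, $\Pi^\perp$ is $t$-invariant and contains $\ker t$. The map equal to $-I$ on $\Pi$ and to $I$ on $\Pi^\perp$ therefore fixes $(x,t)$ and is the identity on $\ker t$. $\square$

**Proof of Theorem A.** Suppose first that $\varphi_2>0$. Consider the continuous function
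$$D=\det(w,Nw)=(w_1^2-w_2^2)\,N_{12}+(N_{22}-N_{11})\,w_1w_2. \tag{5}$$
By (4),
$$N_{12}=\tfrac14\big(\varphi_1^2G_{11}+\varphi_2^2G_{22}\big)G_{12}=c\,(w_1w_2'-w_1'w_2),\qquad c=c(s)>0.$$
Put $p=w_1w_2$. Then
$$D=c\,|w|^2\,p'\qquad\text{at every zero of }p. \tag{6}$$
Indeed, both sides equal $c\,w_2^3w_1'$ if $w_1=0$, and both equal $c\,w_1^3w_2'$ if $w_2=0$.

The function $p$ vanishes at $s_\pm$ and has constant sign between them, so $p'(s_-)\,p'(s_+)\le0$. By (6), $D(s_-)D(s_+)\le0$. Hence $D(s)=0$ for some $s\in[s_-,s_+]$. At that time $w$ is either zero or an eigenvector of $N$. In both cases the symmetric matrix $N$ has an eigenvector orthogonal to $w$. Since $N$ is positive definite by Corollary 2, Lemma 3 applies.

Now suppose that $\varphi_2=0$. Then $s_\pm$ are consecutive zeros of $w_1$. At these zeros, (4) gives
$$(Gw)_1=G_{12}w_2=-w_2^2\,w_1'/\varphi_1^2.$$
The two values have opposite signs, so $(Gw)_1$ vanishes at some $s\in[s_-,s_+]$. The second row of $M$ is zero, so $Mw=0$ there, and hence $Nw=0$. Since $M\ne0$, the matrix $N$ has an eigenvector with positive eigenvalue. This eigenvector is orthogonal to $w$, and Lemma 3 applies again.

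Finally, the positive zeros of $w_1w_2$ form a sequence tending to infinity, which gives the last assertion. $\blacksquare$

The symmetry argument of [RS] now gives the usual consequences. For the cut time we use one standard fact: every constant-speed minimizer in $\mathbb F_4$ is an extremal, and hence is analytic [RS, Section 2].

**Corollary 4.** *The points $\gamma(s)$ found above are conjugate, and*
$$t_{\rm cut}(\gamma)\le\min\{2\pi/\varphi_1,\ \pi/\varphi_2\},\qquad\text{where }\pi/0=\infty.$$

*Proof.* Let $R_\theta=e^{\theta K}$ rotate the plane $\Pi$ of Lemma 3 by the angle $\theta$ and fix $\Pi^\perp$. Each $R_\theta$ fixes $\gamma(s)$. Moreover $Ku\not\equiv0$ on $[0,s]$. Otherwise $u$ and $x$ would stay in $\Pi^\perp$, which would give $t(s)\Pi=0$.

Differentiating $\exp(R_\theta\cdot(s\xi,s\tau))=\gamma(s)$ shows that $(K\xi,[K,\tau])$ lies in the kernel of $d_{(s\xi,s\tau)}\exp$. This vector is nonzero, since otherwise $Ku(\sigma)=e^{-\sigma\tau}K\xi\equiv0$. So $\gamma(s)$ is conjugate.

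Now follow $R_\pi\cdot\gamma$ up to time $s$ and $\gamma$ afterwards. This curve has the same speed as $\gamma$. It agrees with $\gamma$ after time $s$ but not on all of $[0,s]$, so it is not analytic on any longer interval. Thus neither curve minimizes beyond time $s$. The bound follows because the first two positive zeros of $w_1w_2$ are $\pi/\varphi_1$ and $\min\{2\pi/\varphi_1,\pi/\varphi_2\}$. $\square$

## 4. The explicit formula and the criterion for conjugate points

This section is not needed for Theorem A. Let $\gamma$ be generic and take $s=1$. Following [MM], put, for $j\ne k$,
$$T_k=\frac{\sin\varphi_k}{\varphi_k},\qquad U_k=\frac{\varphi_k-\sin\varphi_k\cos\varphi_k}{4\varphi_k^2},\qquad Z_{jk}=\frac{\varphi_k\cos\varphi_k\sin\varphi_j-\varphi_j\cos\varphi_j\sin\varphi_k}{2\varphi_k(\varphi_j^2-\varphi_k^2)}.$$
The integral of $\sin^2$ and identity (4) give
$$w_k=r_kT_k,\qquad M_{kk}=r_k^2U_k,\qquad M_{jk}=r_jr_kZ_{jk}\quad(j\ne k). \tag{7}$$
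With $\alpha_k=r_ke_k$ and $\beta_k=r_kf_k$, Lemma 1 therefore reads
$$x(1)=T_1\beta_1+T_2\beta_2,$$
$$t(1)=U_1\,\alpha_1\wedge\beta_1+Z_{12}\,\alpha_1\wedge\beta_2+Z_{21}\,\alpha_2\wedge\beta_1+U_2\,\alpha_2\wedge\beta_2.$$
This is [MM, Theorem 1.1]. The inequality $\det M>0$ becomes $U_1U_2>Z_{12}Z_{21}$, as conjectured in [MM, Remark 4.8].

To state the remaining two theorems, set
$$\Delta_{jk}=T_jZ_{jk}-T_kU_j,\qquad A_{jk}=T_jU_j\Delta_{jk},\qquad B_{jk}=T_kZ_{jk}\Delta_{jk}.$$
Writing $\partial_k=\partial/\partial\varphi_k$, define
$$\mathcal M_1=\begin{pmatrix}-T_1&0&-r_2^2T_2&0\\0&-T_2&0&-r_1^2T_1\\Z_{21}&-Z_{12}&r_2^2U_2&-r_1^2U_1\\Z_{12}&-Z_{21}&-r_1^2U_1&r_2^2U_2\end{pmatrix},$$
$$\mathcal M_2=\begin{pmatrix}
0&-r_2^2T_2&T_1&0&\partial_1T_1&0\\
0&r_1^2T_1&0&T_2&0&\partial_2T_2\\
-r_2^2Z_{21}&-r_2^2Z_{12}&2U_1&0&\partial_1U_1&0\\
-r_2^2U_2&r_1^2U_1&Z_{12}&Z_{12}&\partial_1Z_{12}&\partial_2Z_{12}\\
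-r_1^2U_1&r_2^2U_2&-Z_{21}&-Z_{21}&-\partial_1Z_{21}&-\partial_2Z_{21}\\
r_1^2Z_{12}&r_1^2Z_{21}&0&2U_2&0&\partial_2U_2
\end{pmatrix}.$$
These are the matrices of [MM]. There the derivatives are written out as $\partial_kT_k=-2V_k$ and $\partial_kU_k=V_k\cos\varphi_k/\varphi_k$, with $V_k=(\sin\varphi_k-\varphi_k\cos\varphi_k)/(2\varphi_k^2)$.

**Theorem B.** *Let $\gamma$ be generic and $(x,t)=\gamma(1)$. This point is conjugate if and only if $\mathcal M_1$ or $\mathcal M_2$ is singular. Moreover, the following are equivalent:*

* (a) $\det\mathcal M_1=0$;
* (b) $t^2x\in\operatorname{span}\{x\}$;
* (c) $A_{12}r_1^4+(B_{12}-B_{21})r_1^2r_2^2-A_{21}r_2^4=0$;
* (d) $(x,t)\in C_4$.

Without (d), this is [MM, Theorems 1.2 and 1.3]. (The last factor in (c) is misprinted as $r_2^2$ in their Theorem 1.3 and appears correctly in their Section 4.) They obtain (d) under the hypothesis $\operatorname{rank}t=4$, which Corollary 2 removes.

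*Proof.* **Coordinates.** Let $Q\in O(4)$ have columns $e_1,e_2,f_1,f_2$. By (1) and (2), the covector $(\xi,\tau)$ is a smooth function of $(Q,r,\varphi)$.

This function has a smooth local left inverse. Indeed, the eigenvalues $\pm2i\varphi_k$ of $\tau$ are simple, so $\varphi_k$ and the projection $P_k$ onto the corresponding invariant plane depend smoothly on $\tau$. Then $a_k=P_k\xi$ and $b_k=-\tau a_k/(2\varphi_k)$ recover $r$ and $Q$. Both spaces have dimension ten, so $(Q,r,\varphi)$ parametrizes the covectors by a local diffeomorphism.

In these parameters, $\exp$ is $Q$ acting on the block expression (3), which depends only on $(r,\varphi)$. By equivariance we may compute the differential at $Q=I$.

**The differential splits.** Write a tangent vector to $O(4)$ at $I$ as
$$K=\begin{pmatrix}\mu J&-X^T\\X&\nu J\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad X\in\mathbb R^{2\times2},\quad\mu,\nu\in\mathbb R.$$
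It moves $(x,t)$ with velocity $(Kx,Kt-tK)$. Let $dw,dM$ be the variations of $w,M$ caused by $(dr,d\varphi)$. Multiplying blocks, the image of $(K,dr,d\varphi)$ under the differential is
$$\left(\begin{pmatrix}-X^Tw\\ \nu Jw+dw\end{pmatrix},\ \begin{pmatrix}(MX)^T-MX&Y\\-Y^T&XM-(XM)^T\end{pmatrix}\right),\qquad Y=\mu JM-\nu MJ+dM.$$
So the differential is the direct sum of the two maps
$$L_1(X)=\big(-X^Tw,\ (MX)_{21}-(MX)_{12},\ (XM)_{12}-(XM)_{21}\big),$$
$$L_2(\mu,\nu,dr,d\varphi)=(\nu Jw+dw,\ Y).$$

In the variables $(X_{11},X_{22},X_{21},X_{12})$, the matrix of $L_1$ is
$$\begin{pmatrix}-w_1&0&-w_2&0\\0&-w_2&0&-w_1\\M_{21}&-M_{12}&M_{22}&-M_{11}\\M_{12}&-M_{21}&-M_{11}&M_{22}\end{pmatrix}.$$
Multiply its last two columns by $r_1r_2$, and divide its rows by $r_1,r_2,r_1r_2,r_1r_2$. By (7), the result is $\mathcal M_1$.

For $L_2$, order the target coordinates as in $v=(w_1,w_2,M_{11},M_{12},M_{21},M_{22})^T$. The columns are then
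$$(0,0,-M_{21},-M_{22},M_{11},M_{12})^T,\qquad(-w_2,w_1,-M_{12},M_{11},-M_{22},M_{21})^T,$$
followed by the derivatives of $v$ with respect to $r_1,r_2,\varphi_1,\varphi_2$. Multiply the columns by $r_1r_2,r_1r_2,r_1,r_2,1,1$, and divide the rows by $r_1,r_2,r_1^2,r_1r_2,-r_1r_2,r_2^2$. By (7), the result is $\mathcal M_2$. This proves the first assertion.

**The equivalences.** We show that each condition is equivalent to $D=0$, where by (5)
$$D=\det(w,Nw)=\langle Jw,Nw\rangle=\langle MJw,Mw\rangle.$$

(a) The kernel of $L_1$ consists of the $X$ such that $X^Tw=0$ and both $MX$ and $XM$ are symmetric. If $w=0$, then $L_1$ has two zero rows and $D=0$.

If $w\ne0$, put $z=Jw$. The nonzero solutions of $X^Tw=0$ are $X=zy^T$ with $y\ne0$. Recall that $M$ is invertible. The matrix $MX=(Mz)y^T$ is symmetric exactly when $y$ is parallel to $Mz$. For such $y$, the matrix $XM=z(M^Ty)^T$ is symmetric exactly when $Nz$ is parallel to $z$. This means $\langle Nz,w\rangle=0$, that is, $D=0$.

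(b) By (3), $x=(0,w)$ and $t^2x=(0,-Nw)$.

(c) By (7),
$$MJw=r_1r_2\begin{pmatrix}r_1\Delta_{12}\\-r_2\Delta_{21}\end{pmatrix},\qquad Mw=\begin{pmatrix}r_1(r_1^2T_1U_1+r_2^2T_2Z_{12})\\ r_2(r_2^2T_2U_2+r_1^2T_1Z_{21})\end{pmatrix}.$$
So $D$ is $r_1r_2$ times the left side of (c).

(d) Section 3 showed that $D=0$ implies (d). Conversely, suppose $R\ne I$ fixes $(x,t)$. The fixed space of $R$ is a proper $t$-invariant subspace containing $x$. Since $t$ is skew and invertible on it, its dimension is $0$ or $2$. Hence $t^2$ acts on it as a scalar, which gives (b). $\blacksquare$

## References

[K] I. Kishimoto, *Geodesics and isometries of Carnot groups*, J. Math. Kyoto Univ. 43 (2003), 509–522.

[MA] F. Monroy-Pérez and A. Anzaldo-Meneses, *The step-2 nilpotent $(n,n(n+1)/2)$ sub-Riemannian geometry*, J. Dyn. Control Syst. 12 (2006), 185–216.

[MM] A. Montanari and D. Morbidelli, *New properties of length-extremals in free step-2 rank-4 Carnot groups*, arXiv:2503.00021 (2025).

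[MM17] A. Montanari and D. Morbidelli, *On the subRiemannian cut locus in a model of free two-step Carnot group*, Calc. Var. Partial Differential Equations 56 (2017); arXiv:1608.06431.

[My] O. Myasnichenko, *Nilpotent $(3,6)$ sub-Riemannian problem*, J. Dyn. Control Syst. 8 (2002), 573–597.

[RS] L. Rizzi and U. Serres, *On the cut locus of free, step two Carnot groups*, Proc. Amer. Math. Soc. 145 (2017), 5341–5357; arXiv:1610.01596.
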